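\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\symb}{symb}
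\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GL}{GL}

\title{Abelian varieties in deformations of polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson algebra, semiclassical limit, point module, elliptic algebra, abelian variety}
\subjclass[2020]{Primary: 16S38; Secondary: 14A22, 14K05, 16S80, 17B63}

\begin{document}

\begin{abstract}
The shift of point modules over a graded deformation of a polynomial ring becomes a vector field in the semiclassical limit. We prove that the algebraic group generated by this vector field is either linear or an extension of an elliptic curve by a linear group. This holds for every graded Poisson bracket on a complex polynomial ring, in any number of variables and with any positive weights. We determine exactly which translation flows on abelian varieties occur. As a consequence, among deformations of polynomial rings the elliptic algebras of Feigin and Odesskii have no analogue in which the point modules are shifted by an abelian variety of dimension at least two.
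\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Since the work of Artin, Tate and Van den Bergh \cite{ATV}, the basic geometric invariant of an Artin-Schelter regular algebra has been its scheme of point modules, together with the automorphism $\sigma$ that shifts the grading. In global dimension three this scheme is a plane or a cubic curve when the algebra is quadratic, and for Sklyanin algebras $\sigma$ is a translation of an elliptic curve.

In higher dimensions there is no classification, but the familiar examples show the same three kinds of behaviour. For the algebras $R(n,a)$ of Lecoutre and Sierra \cite{LS}, the point modules lie on rational normal curves and $\sigma$ acts on each through the additive group. For skew polynomial rings $\sigma$ acts through tori. For the algebras $Q_{n,k}(E,\tau)$ of Feigin and Odesskii \cite{FO}, there are point modules parameterised by a power $E^m$ of an elliptic curve, and $\sigma$ translates along a single elliptic curve in $E^m$ \cite{CKS1,CKS2}.

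Twisted homogeneous coordinate rings \cite{AV} exist for all translations of all abelian varieties, so one might expect many more kinds. Rogalski \cite{Rog} asks whether the $Q_{n,k}(E,\tau)$ have analogues in which $E$ is an arbitrary abelian variety. We show that, for families which deform a polynomial ring, elliptic curves are the only possibility.

The main theorem concerns semiclassical limits. Let $P=\CC[x_0,\dots,x_n]$, where the $x_i$ have positive degrees, and give $P$ a Poisson bracket with $\{P_k,P_l\}\subseteq P_{k+l}$. Families of point modules are replaced by the \emph{point varieties} $Y\subseteq\Proj P$, and $\sigma$ is replaced by a vector field $Z_Y$ on $Y$, the \emph{shift field} (Section~\ref{NOTATION}). For a quadratic bracket, every component of the zero locus of the induced Poisson structure on $\PP^n$ is a point variety.

\begin{theorem}\label{ithm1}
{\rm (Theorem~\ref{thm:group}, Corollary~\ref{cor:orbits})}
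Let $Y$ be a point variety of $P$, and let $G\subseteq\Aut(Y)$ be the Zariski closure of the flow of $Z_Y$. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ is linear. The field $Z_Y$ has a zero, and the closure of every trajectory is a rational variety.
\item $G$ is an extension of an elliptic curve by a linear group. The field $Z_Y$ has no zero, and the closed orbits of $G$ are elliptic curves.
\end{enumerate}
\end{theorem}

No genericity, unimodularity or symmetry is assumed.

An abelian variety $A$, an ample line bundle $L$ and a vector $Z\in\Lie A$ define a Poisson algebra $B(A,L,Z)=\bigoplus_{k\geq0}H^0(A,L^k)$, the semiclassical limit of a twisted homogeneous coordinate ring. Call a graded homomorphism to this ring \emph{nondegenerate} if its image has Krull dimension $\dim A+1$. For example, this holds if the image of the degree one part is base point free.

\begin{theorem}\label{ithm2}
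{\rm (Corollary~\ref{cor:onlyif}, Example~\ref{ex:FO})}
Let $A$ be an abelian variety and let $0\neq Z\in\Lie A$. There is a nondegenerate graded Poisson homomorphism $P\to B(A,L,Z)$, for some $P$ and some $L$, if and only if $Z$ is tangent to an elliptic curve in $A$.
\end{theorem}

Rogalski's question does not say what an analogue is. We use the following two properties of the $Q_{n,k}(E,\tau)$ with $k\neq n-1$. Near $\tau=0$ they form a flat deformation of a polynomial ring. They also map to twisted homogeneous coordinate rings of an abelian variety $X=E^m$, nondegenerately at $\tau=0$, where the twist is translation by $\psi(\tau)$ and $\psi:E\to X$ is a homomorphism with finite kernel.

\begin{theorem}\label{ithm3}
{\rm (Corollary~\ref{cor:noFO})}
Let $\psi:A\to X$ be a homomorphism of abelian varieties with finite kernel, where $\dim A\geq2$, and let $L$ be ample on $X$. Let $Q(\tau)$ be a flat family of graded algebras over the formal neighbourhood of $0\in A$, such that $Q(0)$ is a polynomial ring. Then no family of graded homomorphisms from $Q(\tau)$ to the twisted homogeneous coordinate ring of $(X,L,\psi(\tau))$ is nondegenerate at $\tau=0$.
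\end{theorem}

Our conclusions about noncommutative algebras all pass through the semiclassical limit. They do not cover regular algebras that are not deformations of polynomial rings, and for a one-parameter deformation they constrain only the first derivative of $\sigma$. We also leave open whether the linear group in Theorem~\ref{ithm1}(2) can have positive dimension.

The comparison between point modules and zeros of Poisson structures goes back to Bondal \cite{Bon} and Polishchuk \cite{Pol}. The shift field is the vector field that a Poisson line bundle induces on the zero locus \cite{Pol}; it is a form of Weinstein's modular vector field \cite{Wei}. Quadratic brackets in four variables and their quantisations are described by Pym \cite{Pym}, using the work of Cerveau and Lins Neto \cite{CLN}. In higher dimensions many families are known \cite{FO,LS,MPS}, but we know of no earlier general restriction on their shift fields. The closest analogue of Theorem~\ref{ithm1} is the theorem of Belavin and Drinfeld \cite{BD} that nondegenerate classical $r$-matrices for simple Lie algebras are rational, trigonometric or elliptic. Our proof does not use $r$-matrices.

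Here is the idea. The linearisations of the bracket along an abelian variety $A$ of zeros form a bundle of Lie algebras. If the flow is Zariski dense, its fibres are isomorphic, so translations of $A$ lift locally to derivations. The outer derivations form a homogeneous vector bundle, while the inner ones come from a sum of negative line bundles. When $\dim A\geq2$ there are no nontrivial extensions between the two. The resulting splitting makes an ample line bundle invariant under a one-parameter group of translations, which is impossible.

Section~\ref{NOTATION} defines point varieties and their shift fields, and Section~\ref{DENSE} collects the facts we need about dense flows. The argument just sketched is carried out in Section~\ref{DER}. We prove Theorem~\ref{ithm1} and the necessity in Theorem~\ref{ithm2} in Section~\ref{POINTS}, and Theorem~\ref{ithm3} in Section~\ref{DEFS}. Section~\ref{EXAMPLES} gives examples and completes the proof of Theorem~\ref{ithm2}.

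\section{Notation and definitions}\label{NOTATION}

We work over $\CC$, and varieties are irreducible. A \emph{Poisson polynomial ring} is a ring $P=\CC[x_0,\dots,x_n]$, graded by integers $\deg x_i=w_i>0$, with a Poisson bracket such that $\{P_k,P_l\}\subseteq P_{k+l}$. Recall that a derivation of a finitely generated commutative $\CC$-algebra that preserves an ideal also preserves its minimal primes and its radical \cite{Sei}.

\begin{defn}
Let $\p\neq P_+$ be a graded Poisson prime ideal of $P$, let $S=P/\p$, and let $Y=\Proj S$. We call $Y$ a \emph{point variety} of $P$ if the bracket vanishes on the field $\CC(Y)$ of degree zero fractions of $S$.
\end{defn}

\begin{lemma}\label{lem:shift}
Let $Y=\Proj S$ be a point variety of $P$.
\begin{enumerate}
\item There is a unique derivation $Z_Y$ of $\sO_Y$ such that
\begin{equation}\label{shift}
\{x,f\}=k\,x\,Z_Y(f)
\end{equation}
for every $f\in\CC(Y)$ and every homogeneous fraction $x$ of $S$ of degree $k$.
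\item Every closed $Z_Y$-stable subvariety $Y'\subseteq Y$ is a point variety, and $Z_{Y'}$ is the restriction of $Z_Y$.
\end{enumerate}
If all $w_i=1$, then every irreducible component of the zero locus of the induced Poisson structure on $\PP^n$ is a point variety.
\end{lemma}

\begin{proof}
$(1)$. For $0\neq x\in S_k$ with $k>0$, let $Z_x=(kx)^{-1}\{x,-\}$, a derivation of $\CC(Y)$. If $0\neq y\in S_l$ with $l>0$, then $x^l/y^k$ Poisson commutes with $\CC(Y)$, which says that $Z_x=Z_y$. This derivation preserves each chart $S[x^{-1}]_0$, and \eqref{shift} extends to fractions by the Leibniz rule.

$(2)$. Choose a homogeneous $x\in S_+$ that does not vanish identically on $Y'$, and let $I\subseteq S[x^{-1}]_0$ be the ideal of $Y'$. By \eqref{shift}, the ideal $I\,S[x^{-1}]$ is Poisson. So is its radical, whose contraction to $S$ is the graded prime ideal of $Y'$. The other assertions follow from \eqref{shift}.

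For the last statement, let $x=x_i$ and $C=P[x^{-1}]_0$. By the Jacobi identity, $x^{-1}\{x,-\}$ is a Poisson derivation of $C$. It therefore preserves the ideal generated by $\{C,C\}$, and each minimal prime $\p_0$ over that ideal. Thus $\p_0[x^{\pm1}]$ is a Poisson prime of $P[x^{-1}]$, and its contraction to $P$ defines a point variety.
\end{proof}

We call $Z_Y$ the \emph{shift field} of $Y$. The identity component of $\Aut(Y)$ is an algebraic group whose Lie algebra consists of the derivations of $\sO_Y$ \cite{MO}. Let $G(Y)$ be the Zariski closure of $\exp(\CC Z_Y)$ in this group. Then $G=G(Y)$ is connected and commutative, and Chevalley's theorem gives an exact sequence
\[
1\to G_{\rm aff}\to G\to G_{\rm ab}\to1,
\]
where $G_{\rm aff}$ is the largest connected linear subgroup and $G_{\rm ab}$ is an abelian variety.

Now let $A$ be an abelian variety, let $L$ be an ample line bundle on $A$, and let $Z\in\Lie A=H^0(A,T_A)$. The sheaf of graded algebras $\sB=\bigoplus_{k\in\ZZ}L^k$ has a Poisson bracket, given in terms of a local generator $\ell$ of $L$ by
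\begin{equation}\label{Bbracket}
\{f\ell^k,g\ell^l\}=\bigl(k\,f\,Z(g)-l\,g\,Z(f)\bigr)\ell^{k+l}\qquad(f,g\in\sO_A).
\end{equation}
This does not depend on $\ell$. It satisfies the Jacobi identity because it is the wedge product of two commuting derivations. We write $B(A,L,Z)$ for the Poisson algebra $\bigoplus_{k\geq0}H^0(A,L^k)$.

\section{First properties of dense flows}\label{DENSE}

Let $A$ be an abelian variety of positive dimension. We say that $Z\in\Lie A$ is \emph{dense} if it is tangent to no proper abelian subvariety, or equivalently if $\exp(\CC Z)$ is Zariski dense in $A$.

For $v\in\Lie A$, a \emph{$v$-connection} on a coherent sheaf $M$ is a $\CC$-linear map $\nabla:M\to M$ with $\nabla(fm)=v(f)m+f\nabla m$. A vector bundle $M$ is \emph{homogeneous} if $t_a^*M\cong M$ for every translation $t_a$. The results of this section are standard.

\begin{lemma}\label{lem:dense}
Let $Z\in\Lie A$ be dense.
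\begin{enumerate}
\item The only $Z$-stable ideal sheaves are $0$ and $\sO_A$. The only rational functions killed by $Z$ are the constants.
\item A coherent sheaf that locally admits a $Z$-connection is locally free.
\item A coherent sheaf with a $Z$-connection is a homogeneous vector bundle.
\end{enumerate}
Moreover, an ample line bundle has no $v$-connection for any $v\neq0$.
\end{lemma}

\begin{proof}
$(1)$. A closed subset or rational function that is invariant under $\exp(\CC Z)$ is invariant under $A$.

$(2)$. Let $\Phi$ be a local presentation matrix. Lifting the connection to the presentation gives $Z(\Phi)=U\Phi+\Phi V$ for some matrices $U,V$. Thus the Fitting ideals are $Z$-stable, and $(1)$ applies.

$(3)$. Integrating a $v$-connection on a vector bundle $M$ along the flow of $v$ gives holomorphic, and hence algebraic, isomorphisms $t_a^*M\cong M$ for all $a\in\exp(\CC v)$. The set of all $a$ with $t_a^*M\cong M$ is a constructible subgroup of $A$, so it is closed. For $v=Z$ it is therefore $A$.

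For an ample line bundle this subgroup is finite \cite[\S6]{Mum}, which proves the last statement.
\end{proof}

We will use the theorem of Matsushima, Morimoto and Mukai that a vector bundle on $A$ is homogeneous if and only if it is an iterated extension of line bundles in $\Pic^0(A)$; see \cite[Theorem~4.17]{Muk}.

\begin{lemma}\label{lem:homog}
Let $M$ be a homogeneous bundle and let $L$ be an ample line bundle.
\begin{enumerate}
\item $H^i(A,M\otimes L^{-1})=0$ for $i<\dim A$.
\item Kernels and images of maps between homogeneous bundles are homogeneous.
\item A homogeneous subbundle of a trivial bundle $V\otimes\sO_A$ equals $W\otimes\sO_A$ for a subspace $W\subseteq V$.
\item The evaluation map $H^0(A,M)\otimes\sO_A\to M$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(1)$ reduces to the case $M\in\Pic^0(A)$, where it is Kodaira vanishing. A nonzero map between members of $\Pic^0(A)$ is an isomorphism. Hence their iterated extensions form an abelian subcategory of the coherent sheaves, in which they are the simple objects. This gives $(2)$ and $(3)$. For $(4)$, apply $(2)$ and $(3)$ to the kernel of the evaluation map, which has no nonzero sections.
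\end{proof}

\section{Derivations of the isotropy bundle}\label{DER}

In this section we prove the following result, on which the rest of the paper depends.

\begin{theorem}\label{thm:core}
Let $A$ be an abelian variety, let $L$ be ample, and let $Z\in\Lie A$ be dense. Let $P$ be a Poisson polynomial ring and let $\phi:P\to B(A,L,Z)$ be a graded Poisson homomorphism. If the sections $s_i=\phi(x_i)\in H^0(A,L^{w_i})$ have no common zero, then $\dim A\leq1$.
\end{theorem}

We keep these hypotheses throughout the section and assume that $\dim A\geq1$, so that $Z$ vanishes nowhere.

The module $\Omega_P$ is a Lie algebroid with $[dx,dy]=d\{x,y\}$. Since $\phi$ is Poisson, $\Omega_P$ acts on $\sB$ by $dx\mapsto\{\phi(x),-\}$. The associated action algebroid \cite[\S4.1]{Mac} is $\sB\otimes_P\Omega_P$, with bracket
\[
[b\,dx,c\,dy]=bc\,d\{x,y\}+b\{\phi(x),c\}\,dy-c\{\phi(y),b\}\,dx.
\]
Its degree zero part is the vector bundle
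\begin{equation}\label{split}
\sA=\bigoplus_{i=0}^nL^{-w_i}\,dx_i.
\end{equation}
Here we have used that $P$ is a polynomial ring. Define
\[
\epsilon:\sA\to\sO_A,\qquad \epsilon\Bigl(\sum b_i\,dx_i\Bigr)=\sum w_ib_is_i.
\]
This is surjective because the $s_i$ have no common zero. By \eqref{Bbracket}, $\sA$ is a Lie algebroid on $A$ with anchor $\theta\mapsto\epsilon(\theta)Z$. Thus $\g=\ker\epsilon$ is a Lie ideal of $\sA$, and it is a vector bundle of rank $n$ with an $\sO_A$-linear Lie bracket. We call it the \emph{isotropy bundle}.

Let $\sD$ be the sheaf of pairs $u=(D,v)$, where $v\in T_A$ and $D:\g\to\g$ is a $\CC$-linear map with
\[
D(f\xi)=v(f)\xi+fD\xi,\qquad D[\xi,\eta]=[D\xi,\eta]+[\xi,D\eta].
\]
The pairs satisfying the first condition form the Atiyah algebroid of $\g$, and the second condition is $\sO_A$-linear in $u$. Hence $\sD$ is a coherent Lie algebroid, with anchor $\symb(u)=v$. There is an $\sO_A$-linear, bracket-preserving map
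\[
\ad:\sA\to\sD,\qquad\theta\mapsto\bigl([\theta,-],\epsilon(\theta)Z\bigr),
\]
and for $u=(D,v)\in\sD$ and $\xi\in\g$ we have
\begin{equation}\label{inner}
[u,\ad\xi]=\ad(D\xi).
\end{equation}

\begin{lemma}\label{lem:transitive}
The map $\symb:\sD\to T_A$ is surjective at the generic point of $A$.
\end{lemma}

\begin{proof}
Let $F=\CC(A)$. Trivialise $\g$ on a dense open set $U$. The bracket becomes a morphism
\[
\mu:U\to\Hom(\textstyle\bigwedge^2\CC^n,\CC^n),
\]
and $\GL_n$ acts on the target by change of basis. For a $\CC$-derivation $v$ of $F$ and $X\in\mathfrak{gl}_n(F)$, the operator $v+X$ is a derivation of the bracket if and only if $v(\mu)+X\cdot\mu=0$. So $v$ is a symbol if and only if
\begin{equation}\label{tangent}
v(\mu)\in\mathfrak{gl}_n(F)\cdot\mu.
\end{equation}
This holds for $v=Z$, since $\epsilon$ is surjective.

Let $\Sigma$ be the closure of $\GL_n\cdot\mu(U)$, an irreducible variety, and let $f$ be a $\GL_n$-invariant rational function on $\Sigma$. Its domain of definition is open and $\GL_n$-stable, so it meets $\mu(U)$. By \eqref{tangent} for $Z$, we have $Z(f\circ\mu)=0$. By Lemma~\ref{lem:dense}(1), $f\circ\mu$ is constant, and hence so is $f$.

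Rosenlicht's theorem \cite{Ros}, that invariant rational functions separate general orbits, now shows that $\Sigma$ has an open orbit. The map $\mu$ sends a dense open subset of $U$ into this orbit. Therefore \eqref{tangent} holds for every $v$.
\end{proof}

\begin{lemma}\label{lem:outer}
The map $\ad$ is injective. Its cokernel $\sK$ is a homogeneous vector bundle, and has a $Z$-connection $\nabla$ such that
\begin{equation}\label{bott}
\overline{[\ad\theta,u]}=\epsilon(\theta)\,\nabla\overline u\qquad(\theta\in\sA,\ u\in\sD),
\end{equation}
where the bar denotes the class in $\sK$.
\end{lemma}

\begin{proof}
Locally choose $\theta_1\in\sA$ with $\epsilon(\theta_1)=1$. Two choices differ by a section of $\g$.

The kernel of $\ad$ is the centre $\mathfrak z$ of $\g$. The operator $[\theta_1,-]$ preserves $\mathfrak z$, and its restriction to $\mathfrak z$ is independent of $\theta_1$. So $\mathfrak z$ has a $Z$-connection, and it is homogeneous by Lemma~\ref{lem:dense}(3). By \eqref{split} and Lemma~\ref{lem:homog}(1) we have $\Hom(\mathfrak z,\sA)=0$. Thus $\mathfrak z=0$.

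Put $\nabla\overline u=\overline{[\ad\theta_1,u]}$. This is well defined because $\ad\sA$ is closed under the bracket, and it is independent of $\theta_1$ by \eqref{inner}. It is a $Z$-connection, so $\sK$ is homogeneous. To obtain \eqref{bott}, write $\theta=f\theta_1+\xi$ with $\xi\in\g$, and use \eqref{inner} together with
\[
[f\ad\theta_1,u]=f[\ad\theta_1,u]-\symb(u)(f)\,\ad\theta_1.\qedhere
\]
\end{proof}

From now on we regard $\sA$ as a subsheaf of $\sD$.

Given an $\sO_A$-linear map $\rho:\sK\to T_A$, a \emph{$\rho$-connection} on a vector bundle $M$ is a $\CC$-linear map $\delta:M\to\sK^*\otimes M$ such that
\[
\delta_\kappa(fm)=\rho(\kappa)(f)\,m+f\,\delta_\kappa m\qquad(\kappa\in\sK).
\]
Such connections pass to duals and tensor products, and by projection to direct summands. Two of them on the same bundle differ by an $\sO_A$-linear map. A $\rho$-connection on $L^w$, with $w>0$, induces one on $L$: if $\delta(\ell^w)=\alpha\otimes\ell^w$ for a local generator $\ell$, put $\delta\ell=w^{-1}\alpha\otimes\ell$.

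\begin{lemma}\label{lem:section}
Let $\delta$ be a $\rho$-connection on an ample line bundle $N$. Suppose that some nonzero $s\in H^0(A,N)$ satisfies
\[
\delta s\in H^0(A,\sK^*)\otimes H^0(A,N).
\]
Then $\rho=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:homog}, $\sK_0=\ker\rho$ is homogeneous, and $\rho(\sK)=W\otimes\sO_A$ for a subspace $W\subseteq\Lie A$. For $\kappa\in\sK_0$ the operator $\delta_\kappa$ is $\sO_A$-linear, so it is multiplication by $\gamma_0(\kappa)$ for some $\gamma_0\in H^0(A,\sK_0^*)$.

Extend $s$ to a basis $s,t_1,\dots,t_r$ of $H^0(A,N)$, and write
\[
\delta s=\gamma\otimes s+\sum_j\beta_j\otimes t_j\qquad\text{with }\gamma,\beta_j\in H^0(A,\sK^*).
\]
The restriction of the left-hand side to $\sK_0$ is $\gamma_0\otimes s$. By Lemma~\ref{lem:homog}(4), the map
\[
H^0(A,\sK_0^*)\otimes H^0(A,N)\to H^0(A,\sK_0^*\otimes N)
\]
is injective. Hence $\gamma$ restricts to $\gamma_0$ on $\sK_0$.

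The operator $\delta_\kappa-\gamma(\kappa)$ therefore depends only on $\rho(\kappa)$. So $N$ has a $v$-connection for every $v\in W$, and $W=0$ by Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that $\dim A\geq2$. By \eqref{split} and Lemmas~\ref{lem:outer} and \ref{lem:homog}(1),
\[
\Ext^1(\sK,\sA)=\bigoplus_iH^1(A,\sK^*\otimes L^{-w_i})=0.
\]
So $\sD\to\sK$ has an $\sO_A$-linear section $\lambda$. Let $\rho=\symb\circ\lambda$. Then $\symb(\sD)=\sO_AZ+\rho(\sK)$, and this sheaf has rank $\dim A\geq2$ by Lemma~\ref{lem:transitive}. Hence $\rho\neq0$.

For $\kappa\in\sK$ and $\theta\in\sA$, define
\[
\Delta_\kappa\theta=[\lambda(\kappa),\theta]+\epsilon(\theta)\,\lambda(\nabla\kappa).
\]
This lies in $\sA$ by \eqref{bott}. It is $\sO_A$-linear in $\kappa$, because
\begin{align*}
[f\lambda(\kappa),\theta]&=f[\lambda(\kappa),\theta]-\epsilon(\theta)Z(f)\lambda(\kappa),\\
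\epsilon(\theta)\,\lambda(\nabla(f\kappa))&=f\epsilon(\theta)\,\lambda(\nabla\kappa)+\epsilon(\theta)Z(f)\lambda(\kappa).
\end{align*}
Also $\Delta_\kappa(f\theta)=\rho(\kappa)(f)\theta+f\Delta_\kappa\theta$. So $\Delta$ is a $\rho$-connection on $\sA$, and it preserves $\g$ by \eqref{inner}.

The dual connection $\Delta^*$ on $\sA^*=\bigoplus L^{w_i}$ therefore preserves the annihilator of $\g$. This is the line subbundle generated by the nowhere vanishing section $\epsilon=(w_is_i)_i$. Thus
\begin{equation}\label{euler}
\Delta^*\epsilon=c\otimes\epsilon\qquad\text{for some }c\in H^0(A,\sK^*).
\end{equation}

Projecting $\Delta^*$ to a summand gives a $\rho$-connection on $L^{w_0}$, and hence compatible $\rho$-connections $\delta$ on all powers of $L$. We may write $\Delta^*=\delta+(M_{ij})$, where
\[
M_{ij}\in H^0(A,\sK^*\otimes L^{w_i-w_j}).
\]
By Lemma~\ref{lem:homog}(1), $M_{ij}=0$ when $w_j>w_i$. Among the indices with $s_i\neq0$, choose $i$ with $w_i$ minimal, so that $s_j=0$ when $w_j<w_i$. The $i$th component of \eqref{euler} then reads
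\[
\delta s_i=c\otimes s_i-\sum_{j\,:\,w_j=w_i}M_{ij}\otimes s_j,
\]
and the right-hand side lies in $H^0(A,\sK^*)\otimes H^0(A,L^{w_i})$. Lemma~\ref{lem:section} gives $\rho=0$, a contradiction.
\end{proof}

\section{Point varieties}\label{POINTS}

We now apply Theorem~\ref{thm:core} to a closed orbit in an arbitrary point variety.

\begin{theorem}\label{thm:group}
Let $Y$ be a point variety of a Poisson polynomial ring $P$, and let $G=G(Y)$. Then $\dim G_{\rm ab}\leq1$, and every closed $G$-orbit in $Y$ is an abelian variety isogenous to $G_{\rm ab}$.
\end{theorem}

\begin{proof}
Since $G$ acts faithfully on the variety $Y$, the stabiliser of a point $y$ acts faithfully on $\sO_{Y,y}/\mathfrak m_y^r$ for large $r$. So all stabilisers are linear groups.

Let $A\cong G/H$ be a closed orbit. As $G$ is commutative, $A$ is a complete connected group, that is, an abelian variety. Hence $G_{\rm aff}\subseteq H$. Since $H$ is linear, $G_{\rm aff}$ is its identity component, and $A$ is isogenous to $G_{\rm ab}$. It remains to show that $\dim A\leq1$, and we may assume that $\dim A>0$.

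By Lemma~\ref{lem:shift}(2), $A=\Proj S$ is a point variety. Its shift field $Z$ is dense by the definition of $G$. Let $d$ be the greatest common divisor of the degrees in which $S$ is nonzero. For $k\in d\ZZ$, the coherent sheaf $\sO_A(k)$ has rank one. On the chart defined by $x\in S_e$, the operator $(ex)^{-1}\{x,-\}$ is a $Z$-connection on each $\sO_A(k)$, and these connections are compatible with multiplication. By Lemma~\ref{lem:dense}(2), each $\sO_A(k)$ is invertible.

The image of $\sO_A(k)\otimes\sO_A(l)\to\sO_A(k+l)$ is $J\sO_A(k+l)$ for a nonzero $Z$-stable ideal sheaf $J$. By Lemma~\ref{lem:dense}(1), $J=\sO_A$. So $\sO_A(kd)=L^k$, where $L=\sO_A(d)$ is ample. Comparing \eqref{shift} with \eqref{Bbracket}, we see that $S$, with its degrees divided by $d$, is a graded Poisson subalgebra of $B(A,L,dZ)$.

We must discard the variables whose degrees are not divisible by $d$. In the Veronese subalgebra $P^{(d)}=\bigoplus_kP_{kd}$, let $I$ be the sum of the products $P_aP_b$ with $d\mid a+b$ and $d\nmid a$. This is a Poisson ideal of $P^{(d)}$ that maps to zero in $S$. It is spanned by the monomials of $P^{(d)}$ that involve some $x_i$ with $d\nmid w_i$. Thus
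\[
P'=P^{(d)}/I\cong\CC[x_i: d\mid w_i],
\]
with degrees divided by $d$, is a Poisson polynomial ring that surjects onto $S$. The images of its variables have no common zero on $\Proj S$. By Theorem~\ref{thm:core}, $\dim A\leq1$.
\end{proof}

\begin{corollary}\label{cor:orbits}
If $G(Y)$ is linear, then $Z_Y$ has a zero and the Zariski closure of every trajectory is rational. Otherwise $Z_Y$ has no zero, the closed orbits are elliptic curves, and the closure of every trajectory is birational to the product of an elliptic curve and a projective space.
\end{corollary}

\begin{proof}
The zeros of $Z_Y$ are the orbits that are points, so the statements about zeros and closed orbits follow from Theorem~\ref{thm:group}. The closure of a trajectory is the closure of an orbit $G/H$. As $H$ is linear, $G/H$ is an extension of an abelian variety isogenous to $G_{\rm ab}$ by a group $\GG_m^a\times\GG_a^b$. Torsors under the latter group are Zariski locally trivial.
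\end{proof}

We can now remove the hypothesis on common zeros from Theorem~\ref{thm:core}.

\begin{corollary}\label{cor:onlyif}
Let $\phi:P\to B(A,L,Z)$ be a graded Poisson homomorphism from a Poisson polynomial ring.
\begin{enumerate}
\item If $Z$ is dense, then $\Kdim\phi(P)\leq2$.
\item If $\phi$ is nondegenerate, then $Z$ is zero or tangent to an elliptic curve in $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\phi(P)\neq\CC$. Then $Y=\Proj\phi(P)$ is a point variety, and $\phi$ defines a dominant rational map $f:A\dashrightarrow Y$ that carries $Z$ to $Z_Y$.

$(1)$. The map $f$ intertwines the two flows. Its indeterminacy locus is therefore invariant under $\exp(\CC Z)$, and so is empty. Thus $f$ is a surjective morphism, and every trajectory in $Y$ is Zariski dense. Hence $Y$ is a closed orbit of $G(Y)$, and $\dim Y\leq1$ by Theorem~\ref{thm:group}.

$(2)$. Here $f$ is generically finite. Let $A'$ be the Zariski closure of $\exp(\CC Z)$. For general $a\in A$, the restriction of $f$ to $a+A'$ is defined and generically finite onto its image. So the composite of $\phi$ with the restriction map to $B(a+A',L|_{a+A'},Z)$ has image of Krull dimension $\dim A'+1$. By $(1)$, $\dim A'\leq1$.
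\end{proof}

\section{Deformations}\label{DEFS}

By a \emph{deformation of a polynomial ring} we mean an $\mathbb N$-graded $\CC[[\hbar]]$-algebra $R$ such that each $R_k$ is free of finite rank and $R/\hbar R$ is a commutative polynomial ring on finitely many generators of positive degree. The bracket $\hbar^{-1}[-,-]$ makes $R/\hbar R$ a Poisson polynomial ring, the \emph{semiclassical limit} of $R$.

Let $\mathbf A$ be an abelian scheme over $\CC[[\hbar]]$ with a relatively ample line bundle $\mathbf L$, and let $(A,L)$ be the special fibre. Let $\sigma$ be translation by a section that is zero modulo $\hbar$. Then
\[
\sigma^*f\equiv f+\hbar Z(f)\pmod{\hbar^2}
\]
for a unique $Z\in\Lie A$, the \emph{derivative} of $\sigma$. The twisted homogeneous coordinate ring \cite{AV} is
\[
\mathbf B=\bigoplus_{k\geq0}H^0(\mathbf A,\mathbf L_k),\qquad
\mathbf L_k=\mathbf L\otimes\sigma^*\mathbf L\otimes\dots\otimes(\sigma^{k-1})^*\mathbf L,
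\]
with product $x*y=x\otimes(\sigma^k)^*y$ for $x\in\mathbf B_k$.

\begin{lemma}\label{lem:limit}
The algebra $\mathbf B$ is flat over $\CC[[\hbar]]$, and its semiclassical limit is $B(A,L,Z)$.
\end{lemma}

\begin{proof}
For $k>0$ the higher cohomology of $L^k$ vanishes. So each $\mathbf B_k$ is free and reduces to $H^0(A,L^k)$. Modulo $\hbar^2$, the automorphism $\sigma$ preserves every open set, and a local generator of $\mathbf L$ trivialises all the $\mathbf L_k$. In these trivialisations, $f*g=fg+\hbar k f Z(g)$ when $f$ has degree $k$. Antisymmetrising gives \eqref{Bbracket}.
\end{proof}

\begin{theorem}\label{thm:quantum}
Let $R$ be a deformation of a polynomial ring, and let $R\to\mathbf B$ be a graded $\CC[[\hbar]]$-algebra homomorphism that is nondegenerate modulo $\hbar$. Then the derivative of $\sigma$ is zero or tangent to an elliptic curve in $A$. In particular, it is zero if $A$ is simple of dimension at least two.
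\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit}, the reduction modulo $\hbar$ is a Poisson homomorphism to $B(A,L,Z)$. Apply Corollary~\ref{cor:onlyif}(2).
\end{proof}

\begin{corollary}\label{cor:noFO}
Let $\psi:A\to X$ be a homomorphism of abelian varieties with $\dim\psi(A)\geq2$, and let $L$ be ample on $X$. Let $\Lambda$ be the completed local ring of $A$ at $0$, and let $\tau\in A(\Lambda)$ be the tautological point. Let $Q$ be a graded $\Lambda$-algebra whose homogeneous components are free of finite rank and whose special fibre is a positively graded polynomial ring in finitely many variables. Then no graded $\Lambda$-algebra homomorphism from $Q$ to the twisted homogeneous coordinate ring of $(X_\Lambda,L,t_{\psi(\tau)})$ is nondegenerate on the special fibre.
\end{corollary}

\begin{proof}
There are only countably many one-dimensional abelian subvarieties of $X$, and $d\psi$ has rank at least two. So there is $v\in\Lie A$ such that $d\psi(v)$ is nonzero and tangent to none of them. Pull back along a formal arc $\Lambda\to\CC[[\hbar]]$ with tangent vector $v$, and apply Theorem~\ref{thm:quantum}.
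\end{proof}

\section{Examples}\label{EXAMPLES}

We finish with examples of additive, multiplicative and elliptic shifts.

\begin{example}
The Poisson algebra $A(n,a)$ of \cite{LS} is $\CC[X_0,\dots,X_n]$ with bracket
\[
\{f,g\}=\Delta(f)\Gamma_a(g)-\Gamma_a(f)\Delta(g),
\]
where $\Delta(X_j)=X_{j-1}$, $X_{-1}=0$ and $\Gamma_a(X_j)=(a+j)X_j$. Both derivations are tangent to the cone over the rational normal curve $X_j=X_0t^j/j!$. On this cone $\Delta=\partial_t$ and $\Gamma_a=aX_0\partial_{X_0}+t\partial_t$. So the curve is a point variety with shift field $-a\,\partial_t$, and its group is $\GG_a$ when $a\neq0$.
\end{example}

\begin{example}
Let $v$ be a linear vector field on $\CC^{n+1}$. For $f$ and $g$ homogeneous of degrees $k$ and $l$, put
\[
\{f,g\}=kf\,v(g)-lg\,v(f).
\]
Then $\PP^n$ is a point variety, and its shift field is induced by $v$. By choosing $n$ and the Jordan form of $v$, we obtain all the groups $\GG_m^r$ and $\GG_m^r\times\GG_a$. These are the only linear groups with a Zariski dense one-parameter subgroup, so every group allowed by Theorem~\ref{ithm1}(1) occurs.
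\end{example}

\begin{example}\label{ex:FO}
Let $E$ be an elliptic curve and let $m\geq1$. Consider the Feigin--Odesskii algebras $Q_{2m+1,m}(E,\tau)$, for which the negative continued fraction of $(2m+1)/m$ is $[3,2,\dots,2]$. We use the following results of Chirvasitu, Kanda and Smith.
\begin{enumerate}
\item In the formal neighbourhood of $\tau=0$, these algebras are a flat deformation of a polynomial ring \cite{CKS3}.
\item Their characteristic variety in $\PP^{2m}$ is isomorphic to the symmetric power $S^mE$ \cite{CKS1}.
\item They map to the twisted homogeneous coordinate ring of this variety, where the twist is induced by translation of $E$ by a fixed nonzero integer multiple of $\tau$ \cite{CKS2}.
\end{enumerate}
By the local computation in Lemma~\ref{lem:limit}, $S^mE$ is a point variety of the semiclassical limit $P$, and its shift field generates the translation action of $E$ on divisors. So $G(S^mE)$ is an elliptic curve.

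Now let $A$ be an abelian variety of dimension $m$, and let $Z\neq0$ be tangent to an elliptic curve in $A$. By Poincar\'e's reducibility theorem there is an isogeny $(\alpha,\beta):A\to E\times A'$, where $E$ is an elliptic curve, $d\alpha(Z)\neq0$ and $d\beta(Z)=0$. Choose a finite morphism $\pi$ from $A'$ to the linear system $|m\cdot0_E|\cong\PP^{m-1}$. Define $f:A\to S^mE$ by letting $f(a)$ be the translate of the divisor $\pi(\beta(a))$ by $\alpha(a)$.

The morphism $f$ is finite, and it carries $Z$ to a nonzero multiple of the shift field. After rescaling the bracket on $P$, we may assume that this multiple is $1$. Then $L=f^*\sO(1)$ is ample, and by \eqref{shift} and \eqref{Bbracket}, pulling back sections gives a nondegenerate Poisson homomorphism $P\to B(A,L,Z)$. This completes the proof of Theorem~\ref{ithm2}.
\end{example}

\begin{thebibliography}{ATVdB90}

\bibitem[ATVdB90]{ATV}
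M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, 1990, pp.~33--85.

\bibitem[AVdB90]{AV}
M.~Artin and M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[BD82]{BD}
A.~A. Belavin and V.~G. Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. \textbf{16} (1982), 159--180.

\bibitem[Bon93]{Bon}
A.~I. Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, Max-Planck-Institut preprint 93-67, 1993.

\bibitem[CKS19a]{CKS1}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{The characteristic variety for Feigin and Odesskii's elliptic algebras}, arXiv:1903.11798.

\bibitem[CKS19b]{CKS2}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{Maps from Feigin and Odesskii's elliptic algebras to twisted homogeneous coordinate rings}, arXiv:1908.06525.

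\bibitem[CKS20]{CKS3}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith, \emph{Elliptic $R$-matrices and Feigin and Odesskii's elliptic algebras}, arXiv:2006.12283.

\bibitem[CLN96]{CLN}
D.~Cerveau and A.~Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\geq3$}, Ann. of Math. \textbf{143} (1996), 577--612.

\bibitem[FO89]{FO}
B.~L. Feigin and A.~V. Odesskii, \emph{Sklyanin elliptic algebras}, Funct. Anal. Appl. \textbf{23} (1989), 207--214.

\bibitem[LS16]{LS}
C.~Lecoutre and S.~J. Sierra, \emph{A new family of Poisson algebras and their deformations}, arXiv preprint, 2016.

\bibitem[Mac05]{Mac}
K.~C.~H. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, London Math. Soc. Lecture Note Ser., vol.~213, Cambridge University Press, 2005.

\bibitem[MO67]{MO}
H.~Matsumura and F.~Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

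\bibitem[MPS24]{MPS}
M.~Matviichuk, B.~Pym, and T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem[Muk78]{Muk}
S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pol97]{Pol}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997), 1413--1444.

\bibitem[Pym15]{Pym}
B.~Pym, \emph{Quantum deformations of projective three-space}, Adv. Math. \textbf{281} (2015), 1216--1241.

\bibitem[Rog23]{Rog}
D.~Rogalski, \emph{Artin-Schelter regular algebras}, arXiv:2307.03174.

\bibitem[Ros56]{Ros}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Sei67]{Sei}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

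\bibitem[Wei97]{Wei}
A.~Weinstein, \emph{The modular automorphism group of a Poisson manifold}, J. Geom. Phys. \textbf{23} (1997), 379--394.

\end{thebibliography}

\end{document}
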